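# A short proof that private multiplicative weights works on growing databases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cummings, Krehbiel, Lai and Tantipongpipat proved that their algorithm PMWG privately answers exponentially many adaptive linear queries on a database that grows forever. We give a short proof for the same algorithm and parameters, covering pure and approximate differential privacy together. Growth is handled by one application of the joint convexity of relative entropy. The only outside results used are the standard composition theorems. The argument also shows that, after retuning, the factors of $\log n$ in the error can be removed.

## 1. Background and contribution

### The setting

Rows $z_1,z_2,\ldots\in[N]$ arrive one per time step, and $x_t$ is the empirical distribution of the first $t$ rows. A *linear query* is a map $f:[N]\to[0,1]$, and we write $f(x)=\sum_i f(i)x(i)$. From time $n$ on, an analyst asks queries, choosing both the queries and their timing adaptively. Let $\ell_t$ be the number of queries asked at time $t$.

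Two streams are *neighbors* if at every time their databases differ in at most one entry. We use only the consequence $|f(x_t)-f(x'_t)|\le 1/t$.

An algorithm is *$(\varepsilon,\delta)$-private* if, for every analyst and every pair of neighbors, the laws $P,P'$ of the entire transcript satisfy $P(S)\le e^\varepsilon P'(S)+\delta$ for all events $S$. When $\delta=0$ we say *$\varepsilon$-private*. It is *$(\alpha,\beta)$-accurate* if, with probability at least $1-\beta$, every query $f$ asked at any time $t$ receives an answer within $\alpha$ of $f(x_t)$. Throughout, $0<\alpha\le1$, $0<\beta<1$, and logarithms are natural.

### Known results

On a fixed database of size $n$, the private multiplicative weights algorithm (PMW) of Hardt and Rothblum [HR] answers $k$ adaptive queries $\varepsilon$-privately with error

$$\alpha=O\left(\Big(\frac{\log N\,\log(k/\beta)}{\varepsilon n}\Big)^{1/3}\right).\tag{1}$$

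The main theorem of [CKLT] extends this to growing databases.

> **Theorem [CKLT].** Let $N\ge3$, $n\ge21$, $\kappa\ge1$, and let $C$ be a sufficiently large constant. PMWG is $\varepsilon$-private. It is $(\alpha,\beta)$-accurate provided that
> $$\alpha\ge C\Big(\frac{\log(Nn)\log(\kappa n/\beta)}{\varepsilon n}\Big)^{1/3}\quad\text{and}\quad\sum_{\tau=n}^t\ell_\tau\le\kappa\sum_{\tau=n}^t\exp\Big(\frac{\alpha^3\varepsilon\sqrt{n\tau}}{C\log(Nn)}\Big)\ \text{ for all }t\ge n.$$

That paper also proves an $(\varepsilon,\delta)$ version with exponent $1/2$, which we cover. Its black-box schedulers are separate results and are not treated here.

Qiu and Yi [QY] later observed that static PMW can be combined with the binary-tree mechanisms of [DNPR, CSS]. Cohen et al. [C+] write out such a construction for online queries. This route gives an error that decreases with $t$. However, it concerns a different algorithm, takes the analysis of static PMW as given, and its stated bounds have extra logarithmic factors. I know of no proof of the theorem above other than the original.

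### What is new

The original proof bounds the entropy increase caused by a new row by splitting the coordinates into light and heavy ones. It then develops three sparse vector algorithms for growing databases, each with its own privacy theorem and accuracy theorem. It uses separate calculations for $\delta=0$ and $\delta>0$. Two observations replace this machinery.

1. **An arrival mixes the database and its estimate with the same weight $1/t$.** By joint convexity, their relative entropy rises by at most $(\log N)/t$. This takes one line and improves the bound $\frac{\log N+\log(t-1)}t+\log\frac t{t-1}$ of [CKLT].

2. **The algorithm is an ordinary composition with privacy parameters fixed in advance.** Its cap on hard queries gives each round a deterministic earliest starting time. After rescaling, each round is the static sparse vector test. One sum then settles both $\delta=0$ and $\delta>0$.

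Accuracy needs only a single union bound. The sharper entropy bound also gives a stronger result: with a smaller cap, PMWG attains the static error (1) while answering $k^{\sqrt{t/n}}$ queries by time $t$.

The potential function and the multiplicative update are from [HR]. The sparse vector technique is due to [DNRRV], and we use the shift argument of [DR, §3.6]. The rescaling already occurs inside a calculation in [CKLT]. All of these steps are proved below.

## 2. The algorithm and the theorem

Put $\gamma=\alpha/6$ and $b_n=\log N$. We treat two tunings together.

| Tuning | $L$ | $b_t$ for $t>n$ |
|---|---|---|
| Original [CKLT] | $\log(Nn)$ | $\frac{\log N+\log(t-1)}{t}+\log\frac t{t-1}$ |
| Sharpened | $\log N$ | $\frac{\log N}{t}$ |

The cap $B_t$ and the inverse noise scale $\xi_t$ are

$$B_t=\frac1{\gamma^2}\sum_{\tau=n}^tb_\tau,\qquad \xi_t=\xi_n\sqrt{t/n},\qquad 
\xi_n=\begin{cases}\dfrac{\alpha^2\varepsilon n}{162L}&\text{if }\delta=0,\\[2ex] \dfrac{\alpha\varepsilon n}{48\sqrt{L\log(1/\delta)}}&\text{if }\delta>0.\end{cases}$$

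Let $\mathrm{Lap}(b)$ be the distribution with density $e^{-|v|/b}/(2b)$, and let $u$ be uniform on $[N]$.

**Algorithm PMWG.** Maintain a distribution $y$, initially $u$. When row $t>n$ arrives, set $y\leftarrow(1-\frac1t)y+\frac1tu$. On a query $f$ at time $t$, do the following.

1. If this is the first query, or the previous query was hard, draw a new $\eta\sim\mathrm{Lap}(2)$.
2. Let $d=f(x_t)-f(y)$. For $\sigma=+1$ and then $\sigma=-1$, draw $\nu\sim\mathrm{Lap}(4)$ and test whether
$$\xi_t(\sigma d-4\gamma)+\nu\ge\eta.$$
If so, the test *fires*, the query is *hard*, and testing stops.
3. If neither test fires, answer $f(y)$.
4. Otherwise, abort if the number of hard queries, including this one, exceeds $B_t$. If it does not, draw $\zeta\sim\mathrm{Lap}(8)$ and answer $a=f(x_t)+\zeta/\xi_t$. Put $r=f$ if $a<f(y)$ and $r=1-f$ otherwise, and *update*
$$y(i)\leftarrow y(i)e^{-\gamma r(i)}/Z,\qquad Z=\sum_i y(i)e^{-\gamma r(i)}.$$

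With the original tuning, this is the algorithm of [CKLT] with its subroutines written out. The appendix addresses two details of their printed pseudocode.

Finally, set

$$\lambda=\frac{\alpha\xi_n}{48}=\begin{cases}\dfrac{\alpha^3\varepsilon n}{7776L}&\text{if }\delta=0,\\[2ex]\dfrac{\alpha^2\varepsilon n}{2304\sqrt{L\log(1/\delta)}}&\text{if }\delta>0.\end{cases}$$

**Theorem.** *Let $N\ge3$, $n\ge17$ and $\varepsilon>0$. Suppose that either $\delta=0$, or $0<\delta\le1/e$ and $\varepsilon\le1$. The following hold for both tunings and all $\kappa,k\ge1$.*

**(a)** *PMWG is $(\varepsilon,\delta)$-private.*

**(b)** *It is $(\alpha,\beta)$-accurate if $\lambda\ge\log(8\kappa n/\beta)$ and $\sum_{\tau=n}^t\ell_\tau\le\kappa\sum_{\tau=n}^te^{\lambda\sqrt{\tau/n}}$ for all $t\ge n$.*

**(c)** *It is $(\alpha,\beta)$-accurate if $\lambda\ge\log(3k/\beta)$ and $\sum_{\tau=n}^t\ell_\tau\le k^{\sqrt{t/n}}$ for all $t\ge n$.*

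With the original tuning, (a) and (b) give the theorem of [CKLT] for every $C\ge7776$, as well as its $(\varepsilon,\delta)$ version. With the sharpened tuning and $\delta=0$, the condition on $\lambda$ in (c) is the static bound (1).

## 3. Proof

We use summation by parts in the following form. If $p_t,q_t\ge0$ and $w_t$ decreases to $0$, then

$$\sum_{\tau\le t}p_\tau\le\sum_{\tau\le t}q_\tau\ \text{ for all }t\quad\Longrightarrow\quad\sum_tp_tw_t\le\sum_tq_tw_t.\tag{2}$$

To see this, multiply the $t$-th inequality by $w_t-w_{t+1}$ and add.

### 3.1 Counting updates

Call an update at time $t$ *useful* if $r(y)-r(x_t)\ge2\gamma$ just before it is made.

**Lemma 1.** *Any sequence of arrivals and useful updates contains at most $B_t$ updates by time $t$.*

*Proof.* Let $\mathrm{RE}(x\|y)=\sum_ix(i)\log\frac{x(i)}{y(i)}$. The function $p\log(p/q)=\sup_\theta(\theta p-e^{\theta-1}q)$ is a supremum of linear functions of $(p,q)$, so RE is jointly convex. Taking $\theta=1$ shows that RE is nonnegative.

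Track $\Psi=\mathrm{RE}(x_t\|y)$, which starts at no more than $\log N=b_n$.

When row $t$ arrives, the pair $(x,y)$ becomes $(1-\frac1t)(x,y)+\frac1t(\mathbf 1_{z_t},u)$, where $\mathbf 1_z$ is the point mass at $z$. By joint convexity,

$$\Psi_{\rm new}\le\Big(1-\frac1t\Big)\Psi+\frac1t\,\mathrm{RE}(\mathbf 1_{z_t}\|u)\le\Psi+\frac{\log N}t\le\Psi+b_t.$$

In an update, $e^{-v}\le1-v+v^2$ for $v\ge0$ gives $\log Z\le-\gamma r(y)+\gamma^2$. So a useful update changes $\Psi$ by

$$\gamma r(x_t)+\log Z\le-\gamma\big(r(y)-r(x_t)\big)+\gamma^2\le-\gamma^2.$$

Since $\Psi\ge0$, there are at most $\gamma^{-2}\sum_{\tau=n}^tb_\tau=B_t$ updates by time $t$. ∎

### 3.2 Accuracy

**Lemma 2.** *Let $t_j$ be the time of the $j$-th query. The probability that PMWG ever aborts or errs by more than $\alpha$ is at most $4\,\mathbb E\sum_je^{-2\lambda\sqrt{t_j/n}}$.*

*Proof.* Call a draw of $\eta$, $\nu$ or $\zeta$ made at time $t$ *small* if $|\eta|<\gamma\xi_t$, $|\nu|<\gamma\xi_t$ or $|\zeta|<2\gamma\xi_t$, respectively. Given the past, a draw fails to be small with probability at most $e^{-\gamma\xi_t/4}=e^{-2\lambda\sqrt{t/n}}$. Each query causes at most four draws. By the union bound, it suffices to show that the algorithm succeeds when all draws are small.

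Since $\xi_t$ increases, an $\eta$ that was small when drawn stays small. Hence $|\eta-\nu|/\xi_t<2\gamma$ in every test.

If neither test fires, then $|d|<6\gamma=\alpha$, so the answer $f(y)$ is accurate.

If a test fires, then $|d|>2\gamma$. The answer satisfies $|a-f(x_t)|<2\gamma$, so it is accurate and $a-f(y)$ has the sign of $d$. Thus $r(y)-r(x_t)=|d|$, and the update is useful.

If the algorithm aborted at time $t$, then $|d|>2\gamma$ would allow one more useful update. That would make more than $B_t$ useful updates by time $t$, contradicting Lemma 1. ∎

**Proof of (b).** Here $\lambda\ge\log136>4$. For $v\ge1$, the inequality $v\ge1+\log v$ gives $e^{-\lambda v}\le e^{-\lambda}v^{-4}$. By Lemma 2 and (2), the failure probability is at most

$$4\kappa\sum_{t\ge n}e^{-\lambda\sqrt{t/n}}\le4\kappa e^{-\lambda}\sum_{t\ge n}\frac{n^2}{t^2}\le8\kappa ne^{-\lambda}\le\beta.\qquad∎$$

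**Proof of (c).** Since $j\le k^{\sqrt{t_j/n}}$, we have $e^{-2\lambda\sqrt{t_j/n}}\le(\beta/3)^2j^{-2}$. By Lemma 2, the failure probability is at most $4(\beta/3)^2\pi^2/6\le\beta$. ∎

### 3.3 Privacy

We use the standard composition theorems [DR, BS]:

> Run mechanisms $M_0,M_1,\ldots$ in sequence with fresh randomness. Suppose that $M_m$ is $\varepsilon_m$-private for every fixed value of the earlier outputs. Then the joint output is $(\sum_m\varepsilon_m)$-private. It is also $\big(V/2+\sqrt{2V\log(1/\delta)},\,\delta\big)$-private, where $V=\sum_m\varepsilon_m^2$.

These are usually stated for finitely many mechanisms. The infinite case follows from the monotone class theorem, since the privacy inequality is preserved under monotone limits of events.

For $m\ge0$, let *round $m$* consist of the queries after the $m$-th hard query, up to and including the next hard query. Let $s_m$ be the least $t\ge n$ with $B_t\ge m$. Because of the cap, round $m$ takes place at times $t\ge s_m$, whatever the data and the noise.

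**Lemma 3.** *For every fixed outcome of the earlier rounds, round $m$ is $\varepsilon_m$-private, where $\varepsilon_m=\frac98\,\xi_{s_m}/s_m=\varepsilon_0\sqrt{n/s_m}$.*

*Proof.* Fix the analyst's coins. Until a test fires, the distribution $y$, the answers, the queries and their times are all determined without reference to the data. So the round runs through a fixed list of tests $g_i+\nu_i\ge\eta$, where each $g_i$ has the form $\xi_t(\sigma d-4\gamma)$ with $t\ge s_m$. Between neighbors, $g_i$ changes by at most $\xi_t/t\le c:=\xi_{s_m}/s_m$.

Suppose test $i$ is the first to fire on one stream. After raising $\eta$ by $c$ and $\nu_i$ by $2c$, it is the first to fire on the other stream. This translation changes the density of the noise by a factor of at most $e^{c/2+2c/4}=e^c$. For the event that no test fires, raise only $\eta$.

Given $i$, the algorithm either aborts on both streams or releases $a$. The density of $\xi_ta=\xi_tf(x_t)+\zeta$ changes by a factor of at most $e^{c/8}$. Together, $i$ and $a$ determine the outcome of the round. ∎

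**Proof of (a).** We first check that

$$\gamma^2+\sum_{t\ge n}b_t\sqrt{n/t}\le4L.\tag{3}$$

For the sharpened tuning, the sum is at most $3\log N$, which suffices. For the original tuning and $t>n$,

$$tb_t=\log(Nt)+(t-1)\log\frac t{t-1}\le\log(Nt)+1.$$

So the sum is at most

$$\log N+\sqrt n\int_n^\infty\frac{\log(Nt)+1}{t^{3/2}}\,dt=\log N+2L+6.$$

This gives (3), because $2L-\log N=\log(Nn^2)\ge\log867>6+\gamma^2$.

At most $B_t$ indices $m\ge1$ have $s_m\le t$. Hence (2) and (3) give

$$\sum_{m\ge0}\varepsilon_m\le\varepsilon_0\Big(1+\frac1{\gamma^2}\sum_{t\ge n}b_t\sqrt{n/t}\Big)\le\frac{4L\varepsilon_0}{\gamma^2},\qquad\text{where }\varepsilon_0=\frac{9\xi_n}{8n}.$$

If $\delta=0$, then $\varepsilon_0=\gamma^2\varepsilon/(4L)$, so $\sum_m\varepsilon_m\le\varepsilon$.

If $\delta>0$, then $\varepsilon_0=9\gamma\varepsilon/\big(64\sqrt{L\log(1/\delta)}\big)$, so

$$V\le\varepsilon_0\sum_m\varepsilon_m\le\frac{4L\varepsilon_0^2}{\gamma^2}\le\frac{\varepsilon^2}{12\log(1/\delta)}.$$

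Therefore $V/2+\sqrt{2V\log(1/\delta)}\le\varepsilon/24+\varepsilon/\sqrt6<\varepsilon$. In both cases, Lemma 3 and composition finish the proof. ∎

## Appendix: two details of the printed pseudocode

**The threshold noise.** The subroutines in [CKLT] write the threshold at time $t$ as $T+\mathrm{Lap}(2/\xi_t)$, with $T=2\alpha/3$. Their privacy and accuracy proofs both take this to mean $T+\eta/\xi_t$, with one $\eta\sim\mathrm{Lap}(2)$ per round. We use the same interpretation.

**The redundant test.** As printed, PMWG runs the test for $\sigma=-1$ even when the test for $\sigma=+1$ has fired. This redundant test uses a new $\eta$, which is discarded if the test fires and kept otherwise. Its outcome has no other effect. We omitted it above, but the theorem holds unchanged if it is included.

- *Accuracy.* Each query still causes at most four draws that need to be small. When the first test fires, these are at most two $\eta$'s, the first $\nu$, and $\zeta$.

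- *Privacy for $\delta>0$.* End a round at every test that fires. Each $\varepsilon_m$ then occurs at most twice, so the bound on $V$ doubles. This suffices, since $\varepsilon/12+\varepsilon/\sqrt3<\varepsilon$.

- *Privacy for $\delta=0$.* Assign a redundant test to the current round if it fires, and to the next round otherwise. The density of a finite sequence of test outcomes and answers is then a product over rounds, so it suffices to bound the change in each factor by $e^{\varepsilon_m}$. Only a round ending in two firings needs a change to the proof of Lemma 3. Switching streams moves its last two statistics by $h$ and $-h$, for some $|h|\le c$. Raise the round's $\eta$ by $c$, leave the discarded $\eta$ alone, and raise the two $\nu$'s by $c-h$ and $c+h$. Both tests still fire, and the total shift of the $\nu$'s is still $2c$.

## References

- **[BS]** M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. TCC 2016-B. arXiv:1605.02065.
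- **[C+]** E. Cohen, T. Dick, H. Kaplan, R. Kohen, A. Kulesza, K. Nissim and U. Stemmer. Continual differential privacy versus retroactivity. arXiv:2611.39725, 2026.
- **[CKLT]** R. Cummings, S. Krehbiel, K. A. Lai and U. Tantipongpipat. Differential privacy for growing databases. NeurIPS 2018. We follow the version arXiv:1803.06416.
- **[CSS]** T.-H. H. Chan, E. Shi and D. Song. Private and continual release of statistics. ACM Transactions on Information and System Security 14(3), 2011.
- **[DNPR]** C. Dwork, M. Naor, T. Pitassi and G. N. Rothblum. Differential privacy under continual observation. STOC 2010.
- **[DNRRV]** C. Dwork, M. Naor, O. Reingold, G. N. Rothblum and S. Vadhan. On the complexity of differentially private data release: efficient algorithms and hardness results. STOC 2009.
- **[DR]** C. Dwork and A. Roth. The algorithmic foundations of differential privacy. Foundations and Trends in Theoretical Computer Science 9(3–4), 2014.
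- **[HR]** M. Hardt and G. N. Rothblum. A multiplicative weights mechanism for privacy-preserving data analysis. FOCS 2010.
- **[QY]** Y. Qiu and K. Yi. Differential privacy on dynamic data. arXiv:2209.01387, 2022.
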